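\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\loss}{\mathit{loss}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\opt}{\mathit{opt}}

\title{Selfish Network Creation on General Host Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a Network Creation Game, $n$ selfish agents buy edges at price $\alpha$ in order to be close to one another. In most applications only some links can be built, which is modeled by a host graph. Demaine, Hajiaghayi, Mahini and Zadimoghaddam (STACS 2009) studied the Price of Anarchy on general host graphs and obtained tight bounds for very expensive edges. They left polynomial gaps for $\alpha<n^{3/2}$ in the unilateral game and for $\alpha<n^{5/3}$ in the cooperative game.

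We close these polynomial gaps by improving both the upper and the lower bounds. The Price of Anarchy of the unilateral game is $\Theta(\alpha^{1/3})$ for $1\le\alpha\le n^{3/2}/\log^8n$. For the cooperative game it is $\Theta(\alpha^{1/4})$ for $1\le\alpha\le n$ and $\Theta((\alpha n)^{1/8})$ for $n\le\alpha\le n^{5/3}/\log^8n$. We show that these power laws break down within the remaining polylogarithmic windows, and there we determine the Price of Anarchy up to a factor of $O(\log\log n)$.
\end{abstract}

\section{Introduction}
Communication networks and social networks are built by many parties, each of which weighs the price of its links against its position in the network. The Network Creation Game of Fabrikant et al.~\cite{Fab03} is the standard model of this trade-off. It lets any agent link to any other, and its equilibria are close to optimal for almost all edge prices.

Real agents have fewer options. A cable needs a feasible route, and a social tie needs an opportunity to meet. Demaine et al.~\cite{De09} therefore restricted the game to the edges of a \emph{host graph} and showed that selfishness can then be very costly. How costly it can be has remained open unless the edge price is far above the number of agents. To the best of our knowledge, no polynomial lower bound was known for $\alpha\le n$.

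\paragraph{Our Contribution}
We determine the exponent of the Price of Anarchy in all ranges in which~\cite{De09} left it open, both for unilateral purchases and for shared edge prices. Table~\ref{tab} lists the bounds that are tight up to constant factors. They reach to within a polylogarithmic factor of the prices $n^{3/2}$ and $n^{5/3}$ at which the known tight bounds begin. In the two windows in between we prove that a logarithmic correction appears. There our bounds differ by a factor of $O(\log\log n)$, which we do not remove.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Game & Edge price & Previous bounds~\cite{De09} & This paper\\
\midrule
unilateral & $1\le\alpha\le n$ & $O(\alpha^{1/2})$ & $\Theta(\alpha^{1/3})$\\
 & $n\le\alpha\le n^{3/2}/\log^8n$ & $\Omega(\alpha/n)$, $O(n^{1/2})$ & $\Theta(\alpha^{1/3})$\\
cooperative & $1\le\alpha\le n$ & $O(\alpha^{1/3})$ & $\Theta(\alpha^{1/4})$\\
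 & $n\le\alpha\le n^{5/3}/\log^8n$ & $\Omega(\sqrt{\alpha/n})$, $O(n^{1/3})$ & $\Theta((\alpha n)^{1/8})$\\
\bottomrule
\end{tabular}
\caption{The Price of Anarchy on general host graphs.}
\label{tab}
\end{table}

Bil\`o et al.~\cite{SNCG} assess a link by a convex function of the distance that it spans in the network without it. In their model this function is the price of the link. Here prices are uniform, but the \emph{benefit} of a link is bounded from below by a convex function of the distances that it saves. This forces most nodes of an equilibrium to lie at almost the same distance from a common root, and our upper bounds follow by counting the nodes that cannot do so. For the lower bounds we first fix a network and then let its own distances decide which further links are within reach.

\paragraph{Model and Notation}
Let $H$ be a connected host graph whose $n\ge2$ nodes are the agents, and let $\alpha\ge1$. A \emph{network} is a connected spanning subgraph $G$ of $H$. As usual, we disregard disconnected outcomes, which have infinite cost. We write $d(u,v)$ for distances in $G$ and $d_H(u,v)$ for distances in $H$. Let $W(G)=\sum_{u,v}d(u,v)$, summed over ordered pairs. The \emph{social cost} is $\cost(G)=\alpha|E(G)|+W(G)$, and $\opt(H)$ is its minimum over all networks. The cost of an agent $u$ is her payment plus her \emph{distance cost} $\sum_v d(u,v)$.

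In the \emph{unilateral game} every agent buys a set of incident host edges at price $\alpha$ each, and an equilibrium is a pure Nash equilibrium. In the \emph{cooperative game} every agent may offer any nonnegative amount for any host edge. An edge is built if the offers sum to at least $\alpha$, in which case they are scaled to sum to $\alpha$ and paid. An equilibrium is a \emph{collaborative equilibrium}~\cite{De09}: no coalition can profit by changing its offers for a single edge.\footnote{Our proofs work whether a profitable change must strictly help all members, or only help some and harm none.}

We treat both games at once by setting $\kappa=1$ for the unilateral game and $\kappa=2$ for the cooperative game. The \emph{Price of Anarchy} $\PoA_\kappa(n,\alpha)$ is the maximum of $\cost(G)/\opt(H)$ over all hosts $H$ with $n$ nodes and all equilibrium networks $G$ on $H$.

For a non-edge $e$ of $G$ and $\kappa=1$, let $\gain(e)$ be the larger of the two amounts by which adding $e$ lowers the distance costs of its endpoints. For $\kappa=2$, let $\gain(e)=W(G)-W(G+e)$. For an edge $e$ we define $\loss(e)$ in the same way from the increases caused by deleting $e$. Following~\cite{SNCG}, an edge is a \emph{$k$-edge} if its endpoints are at distance $k$ after its deletion.

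Let $\alpha_1=n^{3/2}$ and $\alpha_2=n^{5/3}$. We assume throughout that $1\le\alpha\le\alpha_\kappa$, and we use the abbreviations
\[
a=\frac{\alpha}{n},\qquad b=\max\{1,a\}^{1/\kappa},\qquad t=\big(\alpha\,b^{1-\kappa}\big)^{1/(\kappa+2)}.
\]
The last column of Table~\ref{tab} is $\Theta(t)$ in every row. We have $b^{\kappa+1}\le n$ and $b\le t$. If $\alpha\ge n$, then $t^{\kappa+2}=nb$. Finally, $x_+=\max\{x,0\}$, and all hidden constants are absolute.

\paragraph{Related Work}
We concentrate on results about the Price of Anarchy. On complete hosts, the unilateral game~\cite{Fab03} has Price of Anarchy $2^{O(\sqrt{\log n})}$. It is constant for $\alpha\le n^{1-\varepsilon}$~\cite{De07} and for $\alpha\ge(1+\varepsilon)n$~\cite{AM19}. The cooperative game was analyzed in~\cite{Al06}, and on complete hosts it has polylogarithmic Price of Anarchy~\cite{De09}.

Closest to our work are the results of Demaine et al.~\cite{De09} for general hosts. Besides the bounds in Table~\ref{tab}, they prove $\Theta(n^2/\alpha)$ for $n^{3/2}\le\alpha\le n^2$ in the unilateral game and for $n^{5/3}\le\alpha\le n^{2-\varepsilon}$ in the cooperative game. Their upper bounds control the stretch of each pair of nodes separately. We reuse their observation that the nodes near an endpoint of a shortcut also profit from it, but our argument concerns all pairs together.

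The max-distance game on general hosts was studied in~\cite{BGLP15}. A host graph can also be viewed as a complete graph with edge weights $1$ and $\infty$. For metric weights the Price of Anarchy is $(\alpha+2)/2$~\cite{BFLM19}, and for arbitrary weights it is $\Theta(\alpha)$~\cite{Fri21}. A bilateral weighted version is treated in~\cite{GLW25}. These results do not narrow the gaps for unweighted hosts.

Spiders, which we use below, also give the lower bound in~\cite{SNCG}. Another ingredient of our constructions comes from earlier work. Binary trees with geometrically growing edge lengths above a path, and their logarithmic overhead, are known from the Steiner shallow-light trees of Elkin and Solomon~\cite{ES15}.

\section{Properties of Equilibrium Networks}
Throughout this section $G$ is an equilibrium network on $H$. The following two conditions are all that we use about it.

\begin{proposition}\label{prop:basic}
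Every edge of $G$ has loss at least $\alpha$, and every other edge of $H$ has gain at most $\alpha$.
\end{proposition}
\begin{proof}
For $\kappa=1$, otherwise an owner would drop the edge or an endpoint would buy it. Let $\kappa=2$. If $\loss(e)<\alpha$, then some agent pays more for $e$ than its deletion would cost her, and she profits by withdrawing her offer. If $\gain(e)>\alpha$, then the agents who benefit from $e$ all profit by splitting its price in proportion to their benefits.
\end{proof}

\noindent Next we show that nodes which are close in the host see the network in nearly the same way.

\begin{proposition}\label{prop:convex}
If $d_H(u,v)=\ell$, then
\begin{equation}\label{eq:norm}
\Big(\sum_y\big(|d(u,y)-d(v,y)|-\ell\big)_+^\kappa\Big)^{1/\kappa}\le3\ell\,\alpha^{1/\kappa}
\end{equation}
and
\begin{equation}\label{eq:mean}
\frac1n\sum_y|d(u,y)-d(v,y)|\le4b\ell .
\end{equation}
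\end{proposition}
\begin{proof}
We first prove~\eqref{eq:norm} for $\ell=1$. If $uv\in E(G)$, the left side is zero. Otherwise let $g_y=(d(u,y)-d(v,y)-1)_+$. Adding $uv$ brings $u$ closer to $y$ by $g_y$. Thus $\sum_y g_y\le\alpha$ for $\kappa=1$.

For $\kappa=2$ fix a shortest $u$--$v$ path in $G$. For $0\le i<g_y/2$, its node at distance $i$ from $u$ has distance at least $d(u,y)-i$ to $y$ in $G$, and at most $i+1+d(v,y)$ in $G+uv$. These nodes together save at least $\sum_{i\ge0}(g_y-2i)_+\ge g_y^2/4$ on their distances to $y$. Hence $\sum_y g_y^2\le4\alpha$.

Adding the same bound with $u$ and $v$ exchanged shows that the left side of~\eqref{eq:norm} is at most $2\alpha$ or $\sqrt{8\alpha}$, respectively. For general $\ell$ we apply Minkowski's inequality along a shortest host path. By H\"older's inequality, the left side of~\eqref{eq:mean} is then at most $\ell+3\ell a^{1/\kappa}\le4b\ell$.
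\end{proof}

\noindent The edge cost is controlled by classifying the edges as $k$-edges. A bound of this form also appears in~\cite{De09}.

\begin{proposition}\label{prop:edges}
We have $\cost(G)\le2\alpha n^{9/8}+15\,W(G)$.
\end{proposition}
\begin{proof}
Fix a shortest path for every ordered pair of nodes. Deleting a $k$-edge with $k\le15$ increases the distance of a pair by at most $14$, and only if its path uses the edge. By Proposition~\ref{prop:basic}, the deletion increases $W$ by at least $\alpha$. So these edges together cost at most $14\,W(G)$. The remaining edges form a graph without cycles of length at most $16$. By the Moore bound there are at most $n^{9/8}+n$ of them.
\end{proof}

\noindent We now fix some notation for the upper bounds. Let $h=1+a+W(H)/n^2$, and note that $h\ge b^\kappa$. Choose a root $r$ with $\sum_u d_H(r,u)\le nh$. Let $f(u)=d(r,u)$, and let $L$ be the mean of $f$. We have $W(G)\le2n^2L$ and $\opt(H)\ge\alpha(n-1)+W(H)\ge n^2h/3$. Hence Proposition~\ref{prop:edges} gives
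\begin{equation}\label{eq:reduce}
\frac{\cost(G)}{\opt(H)}=O\Big(\frac Lh+n^{1/8}\min\{1,a\}\Big).
\end{equation}
Call a node $u$ \emph{typical} if $|f(u)-L|\le L/20$ and $d_H(r,u)\le4h$. Let
\[
X_u=\{y: d(r,y)-d(u,y)\ge0.45L\}.
\]
The last proposition of this section says that the depths $f(u)$ are concentrated and that typical nodes have few nodes near them.

\begin{proposition}\label{prop:typical}
We have $\sum_u|f(u)-L|\le8bhn$. If $L\ge640\,bh$, then at least $n/2$ nodes are typical, and every typical node $u$ satisfies $|X_u|\le\alpha(30h/L)^\kappa$.
\end{proposition}
\begin{proof}
For all $u$ and $y$ we have
\[
|f(u)-f(y)|\le|d(u,y)-d(r,y)|+|d(y,u)-d(r,u)|.
\]
By~\eqref{eq:mean} and the choice of $r$, each term on the right has mean at most $4bh$ over all pairs $(u,y)$. Since $|f(u)-L|$ is at most the mean of $|f(u)-f(y)|$ over $y$, the first claim follows.

Let $L\ge640\,bh$. By Markov's inequality, each of the two conditions for being typical fails for at most $n/4$ nodes. For typical $u$ we apply~\eqref{eq:norm} to $u$ and $r$. As $0.45L-4h\ge0.4L$, it yields $0.4L\,|X_u|^{1/\kappa}\le12h\alpha^{1/\kappa}$.
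\end{proof}

\section{Equilibrium Constructions and Social Optima}
In this section we build expensive equilibria on hosts that have a cheap social optimum. A breadth-first search tree of $H$ rooted at any node $q$ shows that
\begin{equation}\label{eq:opt}
\opt(H)\le\alpha n+2n\sum_v d_H(q,v).
\end{equation}
Given a connected graph $G$ with at least three nodes, call a pair of leaves $p,p'$ \emph{harmless} if $\gain(pp')<\alpha$. Let $H(G)$ be the host obtained from $G$ by adding an edge for every harmless pair.

\begin{lemma}\label{lem:host}
If every non-bridge edge of $G$ has loss greater than $\alpha$, then $G$ is an equilibrium network on $H(G)$.
\end{lemma}
\begin{proof}
Let $\kappa=1$. Assign every bridge to an endpoint that is not a leaf, and every other edge to an endpoint that loses more than $\alpha$ by its deletion.

A leaf owns nothing and can only add edges. A shortest path from her uses at most one added edge. So the saving from several edges is at most the sum of the individual savings, and she cannot profit.

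Any other agent $u$ has no unused host edge and can only delete edges. For each $y$, at most one edge at $u$ has the property that deleting it alone increases $d(u,y)$. So the increase caused by several deletions is at least the sum of the individual increases, and she cannot profit either.

Let $\kappa=2$. Every bridge is paid by one endpoint. The price of every other edge of $G$ is split in proportion to the agents' losses from its deletion, and nothing else is offered. Then every payer pays strictly less than she would lose. A coalition that destroys an edge contains a payer, who is worse off. A coalition that keeps an edge cannot lower its total payment for it. A coalition that builds a new edge pays $\alpha$ and saves less than $\alpha$ in total.
\end{proof}

\noindent To find harmless pairs we use the following consequence of the triangle inequality. If adding $pp'$ lowers the distance between $x$ and $y$, then, up to exchanging $x$ and $y$,
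\begin{equation}\label{eq:sides}
d(x,p)<d(x,p')\quad\text{and}\quad d(y,p')<d(y,p).
\end{equation}
For $\alpha\le n$, a spider with many leaves at the ends of its legs already gives the right bound.

\begin{lemma}\label{lem:spider}
If $\alpha\le n$, then $\PoA_\kappa(n,\alpha)=\Omega(t)$.
\end{lemma}
\begin{proof}
Here $t=\alpha^{1/(\kappa+2)}$. Let $\ell=\lfloor t/10\rfloor$. We may assume that $\ell\ge2$, as the Price of Anarchy is at least $1$. Then $n\ge1000\ell^3$, and so $K=\lfloor n/(4\ell^2)\rfloor\ge500$.

Take a spider with $K$ legs of length $\ell$ and one extra leg of length $\ell+1$ that ends in a leaf $q$. At least $n/2$ nodes remain. Attach them as leaves to the ends of the $K$ ordinary legs, as evenly as possible. In the resulting tree $G$, every ordinary leg together with its leaves has at most $5\ell^2$ nodes. Moreover, $W(G)=\Omega(n^2\ell)$.

Let $p\ne q$ be a leaf. Both $p$ and $q$ are at distance $\ell+1$ from the center. By~\eqref{eq:sides}, adding $pq$ only lowers distances between the branch of $p$ and the extra leg. It lowers each of them by at most $3\ell$. Thus $\gain(pq)\le60\ell^{\kappa+2}<\alpha$, and $pq$ is an edge of $H(G)$.

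The $O(n/\ell)$ nodes that are not leaves are within distance $2\ell+1$ of $q$. Hence~\eqref{eq:opt} gives $\opt(H(G))=O(n^2)$, and the claim follows from Lemma~\ref{lem:host}.
\end{proof}

\noindent For higher prices we place the endpoints of host edges on dead ends, so that few agents can use them. A \emph{pendant tree at $z$} is a component of $G-z$ that is a tree and is joined to $z$ by a single edge. A \emph{tooth of length $\tau$} at $z$ is a path of $\tau$ new nodes with one end joined to $z$. Its other end is its \emph{tip}.

\begin{lemma}\label{lem:teeth}
Consider two disjoint pendant trees with $\theta$ nodes in total, at nodes $z$ and $z'$ outside both trees. Let $p$ and $p'$ be leaves of $G$ in the respective trees with $d(z,z')\le d(z,p)+d(z',p')$. If at most $N$ nodes have different distances to $p$ and $p'$, then
\[
\gain(pp')\le d(p,p')\,(2\theta)^{\kappa-1}N.
\]
\end{lemma}
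\begin{proof}
No distance drops by more than $d(p,p')$. By~\eqref{eq:sides}, both nodes of an improved pair are among the $N$ nodes. This settles $\kappa=1$. The route from $z$ to $z'$ through $pp'$ is longer than $d(z,z')$, so every improved pair has a node in one of the two trees. Hence there are at most $2\theta N$ improved ordered pairs.
\end{proof}

\noindent Let $\beta=\lfloor b/5\rfloor$. If $\beta\ge1$, we call a tooth of length $\beta$ \emph{short}. By Lemma~\ref{lem:teeth}, the tips of two short teeth attached at distance $\beta$ from each other form a harmless pair, since
\begin{equation}\label{eq:short}
3\beta(4\beta)^{\kappa-1}n<b^\kappa n=\alpha .
\end{equation}
This recovers the lower bound of~\cite{De09}, namely
\begin{equation}\label{eq:old}
\PoA_\kappa(n,\alpha)=\Omega(b).
\end{equation}
Indeed, let $b\ge5$. Take a path on $\lfloor n/2\rfloor$ nodes, attach a short tooth at every $\beta$-th node, and prolong the path by the remaining nodes. This tree has $W(G)=\Omega(n^3)$. Its host has diameter $O(n/b+b)$, so $\opt(H(G))=O(n^3/b)$ because $b\le a\le n/b$.

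We now come to the main construction. For $\alpha\ge n$ the optimum can afford host paths with $\Theta(a)$ edges, and we want each of these edges to span a distance $s\gg b$ in $G$. Such a path must stay at nearly constant distance from most nodes. We achieve this by suspending a long path from a common apex. The resulting network has cycles, so we must also rule out deletions.

\begin{lemma}\label{lem:main}
There is a constant $c>0$ with the following property. Let $\alpha\ge n$, let $s\le t$ be a positive integer, and let $K=\lceil70s^\kappa/a\rceil$. Let $T$ be a rooted tree with $K$ nodes, depth at most $j$ and maximum degree at most $B$. If
\[
K\ge100\qquad\text{and}\qquad B\,s^{\kappa+1}\log n\le cn,
\]
then $\PoA_\kappa(n,\alpha)=\Omega(s/j)$.
\end{lemma}
\begin{proof}
From $K\ge100$ we get $s>b$. In particular $s\ge2$ and $\beta\le s/5$. Choose the integer $k\ge2$ with $4a\le2^k<8a$, and set
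\[
\Lambda=64s\,2^k,\qquad M=\frac{\alpha}{70s^\kappa}.
\]
Then $\Lambda\ge256s$, $\Lambda=\Theta(sa)$ and $K=\lceil n/M\rceil$.

\medskip\noindent\emph{The network.} We build $G$ in five steps.
\begin{enumerate}
\item Call the nodes of $T$ \emph{hubs}. Replace every edge of $T$ by a \emph{base path} of length $3\Lambda+s-2$, and let $Z$ be the resulting tree. On every base path mark $192\cdot2^k$ \emph{landings}, spaced $s$ apart, with the two outermost at distance $s-1$ from the hubs.
\item Split the landings of every base path into $192$ blocks of $2^k$ consecutive landings. Above each block build a complete binary tree whose leaves are these landings, in their order. Subdivide its edges so that, for $1\le i\le k$, the branching nodes of level $i$ are at distance $32s\,2^i$ from the $2^i$ landings below them. Join its root to a common \emph{apex} $o$ by a path of length $\Lambda/2$. We call the edges added in this step \emph{vertical}, and the graph built so far the \emph{core}.
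\item Attach a \emph{long tooth} of length $s$ at every landing. The vertical edges and the long teeth form a tree $F$ rooted at $o$. All its leaves, the \emph{long tips}, have depth $\Lambda+s$.
\item If $\beta\ge1$, attach a short tooth at every node of $F$ whose depth is a multiple of $\beta$, except for $o$ and the long tips.
\item Attach all remaining nodes as leaves to the hubs, as evenly as possible. The leaves at a hub form its \emph{cluster}.
\end{enumerate}
The \emph{cell} of an edge of $T$ consists of the interior of its base path and all nodes other than $o$ that were added for this path in Steps 2--4. In one cell, the paths between two consecutive levels have total length $O(\Lambda)$. The same holds for the base path, the paths to $o$ and the long teeth. Step~4 increases each of these counts by at most a constant factor. So every cell has at most $\Gamma$ nodes, for some $\Gamma$ with $\Lambda\le\Gamma=O(\Lambda k)=O(sa\log n)$.

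For small enough $c$, our assumption gives $10B\Gamma\le M$. Since $0.99M\le n/K\le M$, Step~5 is possible and every cluster has between $\frac34M$ and $M$ leaves.

\medskip\noindent\emph{Distances.} We use three facts.
\begin{enumerate}
\item[(i)] Landings are at distance $\Lambda$ from $o$, and all nodes of $Z$ are at distance at least $\Lambda$ from $o$. All core nodes are within distance $\Lambda+s$ of $o$. Long tips and cluster leaves are at distance exactly $\Lambda+s$ from $o$.
\item[(ii)] A simple path in $G-o$ between $x,y\in Z$ that is not contained in $Z$ has length at least $d_Z(x,y)+126s$.
\item[(iii)] A path in $G-o$ that contains two distinct hubs has length at least $3\Lambda$.
\end{enumerate}
Fact (i) is immediate from the construction. For (ii), note that every excursion from $Z$ joins two landings of the same block. If their lowest common ancestor has level $i\ge1$, then the excursion has length $64s\,2^i$, while their distance in $Z$ is less than $s\,2^i$. Fact (iii) follows from (ii) and the length of the base paths.

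\medskip\noindent\emph{Stability.} Every non-bridge edge lies in $Z$ or is vertical. We show that its loss exceeds $\alpha=70s^\kappa M$.

Consider an edge of $Z$. Let $x$ be the nearer hub of its base path, with ties broken arbitrarily, and let $u$ be the endpoint of the edge farther from $x$. Let $z$ be the first landing at or beyond $u$, as seen from $x$. For $w\in\{u,z\}$ we have $d_Z(w,x)\le\frac32(\Lambda+s)$. After the deletion, a $w$--$x$ path through $o$ has length at least $2\Lambda\ge d_Z(w,x)+126s$. By (ii), every other $w$--$x$ path also has length at least $d_Z(w,x)+126s$. So $u$ and the $s$ nodes of the long tooth at $z$ each move away from the cluster of $x$ by at least $126s$. The loss is at least $126\cdot\frac34\,s^\kappa M>\alpha$.

Consider a vertical edge in the cell of $e\in E(T)$. Let $u$ be its lower endpoint, and let $z$ be a landing below or equal to $u$. Let $w\in\{u,z\}$, and let $x$ be one of the $K-2$ hubs not incident to $e$. In $G$ we have $d(w,x)\le\Lambda+d(o,x)$. After the deletion, a path from $w$ to $o$ must run along $Z$ between two distinct landings and later climb from a landing to $o$. It therefore has length at least $\Lambda+s$. By (iii) and (i), a $w$--$x$ path avoiding $o$ has length at least $3\Lambda\ge\Lambda+s+d(o,x)$. So $u$ and the $s$ nodes of the long tooth at $z$ each move away from $K-2$ clusters by at least $s$. The loss is at least $98\cdot\frac34\,s^\kappa M>\alpha$.

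By Lemma~\ref{lem:host}, $G$ is an equilibrium network on $H=H(G)$.

\medskip\noindent\emph{Host edges.} Fix $e\in E(T)$. Let $p,p'$ be the long tips at two consecutive landings of its base path. Alternatively, let $p$ be a cluster leaf at an endpoint of $e$, and let $p'$ be the long tip at the nearest landing of this base path. We claim that the pair $p,p'$ is harmless.

Let $Y$ consist of the two endpoints of $e$, their clusters, and the cells of the at most $2B-1$ edges of $T$ incident to them. Then $|Y|\le2M+2B\Gamma\le2.2M$. A path in $G-o$ from the base path of $e$ to a core node outside $Y$ contains two distinct hubs, so it has length at least $3\Lambda$. The route through $o$ has length at most $2\Lambda+2s$. Hence every $y\notin Y$ satisfies
\[
d(p,y)=\Lambda+s+d(o,y)=d(p',y).
\]
A long tooth together with its short teeth has at most $2s+\beta\le2.5s$ nodes, and $d(p,p')\le3s$. Lemma~\ref{lem:teeth} now gives
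\[
\gain(pp')\le3s\,(10s)^{\kappa-1}\cdot2.2M\le66s^\kappa M<\alpha .
\]

\medskip\noindent\emph{Social costs.} Let $q$ be a leaf in the cluster of the root of $T$. By the claim, every cluster leaf and every long tip is at host distance $O(j2^k)=O(ja)$ from $q$. It remains to bound the host distances of the other nodes to the nearest long tip.

Consider a node of $F$ at depth $\Lambda+s-x$, or a node of a short tooth attached there. It reaches a long tip in $O(x/b+b)$ host steps. For $\beta\ge1$ it descends along the tips of short teeth, using~\eqref{eq:short}. For $\beta=0$ we have $b<5$, and it walks down $F$.

In one cell, the sum of the values $x$ over all these nodes is
\[
O\Big(\sum_{i=0}^{k+1}\Lambda\cdot s2^i\Big)=O(\Lambda^2).
\]
The $O(\Lambda)$ nodes of a base path are within distance $2s\le\Lambda/b$ of a long tip. Using $b\le a$, we obtain
\[
\sum_v d_H(q,v)=O\Big(nja+\frac{K\Lambda^2}{b}\Big)=O\Big(nja+\frac{s^{\kappa+2}a}{b}\Big)=O(nja),
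\]
because $s^{\kappa+2}\le t^{\kappa+2}=nb$. By~\eqref{eq:opt}, $\opt(H)=O(n^2ja)$.

On the other hand, the clusters contain at least $\frac34n$ nodes. By (i) and (iii), leaves of different clusters are at distance at least $2\Lambda$ in $G$. Thus $\cost(G)=\Omega(n^2\Lambda)=\Omega(n^2sa)$, which proves the lemma.
\end{proof}

\section{Price of Anarchy}
We now derive our bounds, beginning with the upper bound behind Table~\ref{tab}.

\begin{theorem}\label{thm:upper}
For $1\le\alpha\le\alpha_\kappa$ we have $\PoA_\kappa(n,\alpha)=O(t)$.
\end{theorem}
\begin{proof}
The second term in~\eqref{eq:reduce} is at most $1$ if $\alpha\le n^{7/8}$. Otherwise it is at most $n^{1/8}\le n^{7/32}\le t$. So it suffices to show that $L/h=O(t)$. As $b\le t$, we may assume that $L\ge640\,bh$.

Fix a breadth-first search tree of $G$ rooted at $r$, and a node $w$ with $0.8L\le f(w)\le0.9L$. If $u$ and $y$ are typical descendants of $w$, then $d(u,y)\le0.5L$ and $d(r,y)\ge0.95L$, so $y\in X_u$. By Proposition~\ref{prop:typical}, $w$ has at most $\alpha(30h/L)^\kappa$ typical descendants.

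Each of the at least $n/2$ typical nodes has an ancestor on every level between $0.8L$ and $0.9L$. Hence every such level contains at least $\frac{n}{2\alpha}\big(\frac{L}{30h}\big)^\kappa$ nodes. There are at least $L/20$ such levels, and their nodes satisfy $|f(w)-L|\ge L/10$. The first claim of Proposition~\ref{prop:typical} gives
\[
\frac{L^2}{400}\cdot\frac n\alpha\cdot\Big(\frac{L}{30h}\Big)^\kappa\le8bhn .
\]
Since $h\ge b^\kappa$, we conclude that $(L/h)^{\kappa+2}=O(\alpha b/h)=O(\alpha b^{1-\kappa})=O(t^{\kappa+2})$.
\end{proof}

\noindent The cells in Lemma~\ref{lem:main} are larger than their base paths by a logarithmic factor. Close to $\alpha_\kappa$ there are too few nodes to pay for this. The next theorem shows that every equilibrium faces the same obstacle.

\begin{theorem}\label{thm:log}
For $1\le\alpha\le\alpha_\kappa$ we have $\PoA_\kappa(n,\alpha)=O\big(b+(n/\log n)^{1/(\kappa+1)}\big)$.
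\end{theorem}
\begin{proof}
By~\eqref{eq:reduce} it suffices to bound $L/h$. We may assume that $n$ is large, that $L\ge41000\,bh$, and that $L/h\ge(n/\log n)^{1/(\kappa+1)}$. The previous proof shows that $L/h=O(t)$. This forces $\alpha>n$ and $a=(t^{\kappa+2}/n)^\kappa\ge n^{1/2-o(1)}$.

Suppose that the endpoints of a host edge are at distance $D\ge4$ in $G$. Applying~\eqref{eq:norm} to the first quarter of a shortest path between them gives $(D/4)^{\kappa+1}\le9\alpha$. So every host edge spans a distance of at most $\lambda=\lceil12\alpha^{1/(\kappa+1)}\rceil$ in $G$. Let $N=\lfloor L/(20\lambda)\rfloor$. Since $h\ge a$, we have $L/\lambda=\Omega(\sqrt{a/\log n})$. Therefore $N\ge L/(40\lambda)$ and $\log N=\Omega(\log n)$.

Fix a typical node $u$ and a shortest host path $P$ from $u$ to $r$. By~\eqref{eq:mean}, the total variation of $d(y,\cdot)$ along $P$ has mean at most $16bh$ over all nodes $y$. It exceeds $64bh$ for at most $n/4$ nodes, so it is at most $64bh$ for some typical node $y$. Put $g=d(y,\cdot)$. On all of $P$ we have $g\ge0.95L-64bh\ge\lambda N$.

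For $1\le i\le N$, let $z_i$ be the first node of $P$ with $d(u,z_i)\ge2\lambda i$. Then $d(u,z_i)<2\lambda i+\lambda$, and hence
\[
d(z_i,z_j)\ge\lambda|i-j|\qquad\text{and}\qquad d(u,z_i)\le3\lambda N .
\]
Call an interval of indices $[i,j]$ with $i<j$ \emph{steep} if $|g(z_i)-g(z_j)|>\lambda(j-i)/2$. Take a minimal family of steep intervals that covers all indices lying in some steep interval. No index lies in three of its members, and a member $[i,j]$ has at most $2(j-i)$ indices. So the family covers at most $\frac4\lambda\cdot2\cdot64bh\le N/2$ indices. Let $I$ be the set of the remaining indices.

For $i\in I$, let $Q_i$ be the initial part of length $\lambda N$ of a shortest path in $G$ from $z_i$ to $y$. Suppose that the node of $Q_i$ at distance $x$ from $z_i$ also lies on $Q_j$. Its distance from $z_j$ is $x+g(z_j)-g(z_i)\le x+\lambda|i-j|/2$. Thus $\lambda|i-j|\le2x+\lambda|i-j|/2$, that is, $|i-j|\le4x/\lambda$. So this node lies on at most $1+8x/\lambda$ of the paths. The set $S$ of all their nodes therefore satisfies
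\[
|S|\ge\sum_{i\in I}\sum_{x=0}^{\lambda N}\frac{1}{1+8x/\lambda}\ge\frac N2\cdot\frac\lambda8\ln(1+8N)=\Omega(L\log n).
\]
Every node of $S$ is within distance $4\lambda N\le0.2L$ of $u$, and hence at distance at least $0.75L$ from $r$. Thus $S\subseteq X_u$, and Proposition~\ref{prop:typical} gives $L\log n=O(\alpha(h/L)^\kappa)$. As $\alpha/h\le n$, this means that $(L/h)^{\kappa+1}=O(n/\log n)$.
\end{proof}

\noindent Finally, we match these upper bounds with the constructions of the previous section. Let
\[
\Phi=\min\big\{t,\;b+(n/\log n)^{1/(\kappa+1)}\big\}.
\]

\begin{theorem}\label{thm:tight}
If $1\le\alpha\le\max\{n,\alpha_\kappa/\log^8n\}$, then $\PoA_\kappa(n,\alpha)=\Theta(t)$. For all larger $\alpha\le\alpha_\kappa$, the Price of Anarchy is in $O(\Phi)$ and in $\Omega(\Phi/\log\log n)$.
\end{theorem}
\begin{proof}
The upper bounds are Theorems~\ref{thm:upper} and~\ref{thm:log}, and Lemma~\ref{lem:spider} gives the lower bound for $\alpha\le n$. So let $\alpha\ge n$, and let $n$ be large. Put $\gamma=\min\{1/100,c/3\}$, where $c$ is the constant from Lemma~\ref{lem:main}. Put
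\[
R=\frac tb=\frac{n}{t^{\kappa+1}} .
\]
Then $R=(\alpha_1/\alpha)^{2/3}$ for $\kappa=1$, and $R=(\alpha_2/\alpha)^{3/8}$ for $\kappa=2$.

Suppose that $\alpha\le\alpha_\kappa/\log^8n$, so that $R\ge\log^3n$. Choose $s=\lfloor\gamma t\rfloor$. Then $K=\lceil70(s/b)^\kappa\rceil$ lies between $100$ and $R^2$. Hence there is a tree $T$ with $K$ nodes, depth at most $3$ and maximum degree at most $B=3R^{2/3}$. We have
\[
B\,s^{\kappa+1}\log n\le3\gamma\,nR^{-1/3}\log n\le cn .
\]
Lemma~\ref{lem:main} yields the lower bound $\Omega(t)$.

For larger $\alpha$ we have $R\le\log^6n$. Let $s_0=\min\{t,(n/\log n)^{1/(\kappa+1)}\}$ and $s=\lfloor\gamma s_0\rfloor$. Since $\Phi\le b+s_0$, by~\eqref{eq:old} it suffices to prove a lower bound of $\Omega(s_0/\log\log n)$. If $K<100$, then $s_0=O(b)$ and~\eqref{eq:old} applies again. Otherwise let $T$ be a balanced binary tree with $K\le R^2+1$ nodes. It has depth $O(\log\log n)$ and maximum degree $3$, and $3s^{\kappa+1}\log n\le3\gamma n\le cn$. Lemma~\ref{lem:main} completes the proof.
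\end{proof}

\noindent The bound $\Theta(t)$ cannot be extended to all $\alpha\le\alpha_\kappa$. For example, let $\kappa=1$ and $\alpha=n^{3/2}/\sqrt{\log n}$. By Theorem~\ref{thm:log} and~\eqref{eq:old}, the Price of Anarchy is $\Theta(\sqrt{n/\log n})$, which is $o(\alpha^{1/3})$.

\section{Conclusion}
We have closed the polynomial gaps in the Price of Anarchy of unilateral and cooperative network creation on general host graphs. In both games the answer lies strictly between the earlier bounds. Restricting the available links causes polynomial inefficiency even at prices such as $\alpha=\sqrt n$, where the Price of Anarchy on complete hosts is constant. Cost sharing lowers the exponent, because the total benefit of a shortcut grows quadratically with the distance that it saves.

It remains open to remove the factor $\log\log n$ just below the prices $n^{3/2}$ and $n^{5/3}$. It would also be interesting to know whether the concentration of depths yields tight bounds for restricted hosts, such as planar graphs or graphs of bounded degree.

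\begin{thebibliography}{11}

\bibitem{Al06}
S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty.
\newblock On Nash equilibria for a network creation game.
\newblock In {\em SODA'06}, pages 89--98, 2006.

\bibitem{AM19}
C.~\`Alvarez and A.~Messegu\'e.
\newblock On the price of anarchy for high-price links.
\newblock In {\em WINE'19}, pages 316--329, 2019.

\bibitem{SNCG}
D.~Bil\`o, T.~Friedrich, P.~Lenzner, S.~Lowski, and A.~Melnichenko.
\newblock Selfish creation of social networks.
\newblock arXiv:2012.06203, 2020.

\bibitem{BFLM19}
D.~Bil\`o, T.~Friedrich, P.~Lenzner, and A.~Melnichenko.
\newblock Geometric network creation games.
\newblock In {\em SPAA'19}, pages 323--332, 2019.

\bibitem{BGLP15}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, and G.~Proietti.
\newblock The max-distance network creation game on general host graphs.
\newblock {\em Theoretical Computer Science}, 2015. arXiv:1407.0643.

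\bibitem{De09}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
\newblock The price of anarchy in cooperative network creation games.
\newblock In {\em STACS'09}, pages 301--312, 2009.

\bibitem{De07}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
\newblock The price of anarchy in network creation games.
\newblock {\em ACM Transactions on Algorithms}, 8(2):13, 2012.

\bibitem{ES15}
M.~Elkin and S.~Solomon.
\newblock Steiner shallow-light trees are exponentially lighter than spanning ones.
\newblock {\em SIAM Journal on Computing}, 44(4), 2015.

\bibitem{Fab03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
\newblock On a network creation game.
\newblock In {\em PODC'03}, pages 347--351, 2003.

\bibitem{Fri21}
W.~Friedemann, T.~Friedrich, H.~Gawendowicz, P.~Lenzner, A.~Melnichenko, J.~Peters, D.~Stephan, and M.~Vaichenker.
\newblock Efficiency and stability in Euclidean network design.
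\newblock arXiv:2104.11618, 2021.

\bibitem{GLW25}
H.~Gawendowicz, P.~Lenzner, and L.~Weyand.
\newblock Cooperation in bilateral generalized network creation.
\newblock arXiv:2510.00239, 2025.

\end{thebibliography}
\end{document}
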